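\documentclass{amsart}
\usepackage{amssymb,mathrsfs,enumerate}

\newcommand{\cat}{\mathscr{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Nn}{\mathsf{N}}
\newcommand{\TT}{\mathsf{Z}}
\newcommand{\qd}{\mathsf{d}}
\newcommand{\FK}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unit}{\mathbb{I}}
\newcommand{\ve}{\varepsilon}
\newcommand{\slt}{\mathfrak{sl}(2)}
\newcommand{\brk}[1]{\langle #1\rangle}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\qdim}{qdim}
\DeclareMathOperator{\lk}{lk}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\begin{document}

\title[Non-semi-simple surgery invariants via one disc]
{Invariance of the non-semi-simple surgery invariants of 3--manifolds
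via a single disc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the surgery formula of Costantino, Geer and
Patureau-Mirand defines a 3--manifold invariant for every relative
$G$-modular category. The cores of all the surgery tori occurring in a
sequence of Fenn--Rourke moves form one link in the manifold. A single
Hopf stabilization, along a disc meeting each core once, makes the whole
sequence computable.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Historical overview}
Reshetikhin and Turaev \cite{RT} obtained 3--manifold invariants by
coloring a surgery link with a weighted sum of simple objects and
checking the moves of Kirby and Fenn--Rourke \cite{Ki,FR}. Costantino,
Geer and Patureau-Mirand \cite{CGP} carried this construction over to
graded ribbon categories which are semi-simple only in generic degrees.
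Their invariant $\Nn$ depends on a 3--manifold $M$, a colored graph
$T\subset M$ and a class $\omega\in H^1(M\setminus T;G)$. The class
gives a degree to each surgery component. The formula makes sense only
if all these degrees are generic, in which case the presentation is
called \emph{computable}.

The difficulty is that a sequence of moves between computable
presentations may pass through presentations which are not computable.
The method of \cite{CGP} is to add a generically colored meridian to an
edge of $T$ (an \emph{$H$-stabilization}) and to use it to repair the
sequence move by move. De Renzi noticed that the first version of this
argument needed a stronger genericity hypothesis. The corrected proof
\cite[Appendix A]{CGP} treats isotopies of the graph first. It then
repairs handle slides, blow-ups and blow-downs by three separate
procedures, with a new stabilization at each bad move, and finally
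collects the added circles. If $T$ has no edge on which to stabilize,
two more circles are created and followed through the sequence. See
\cite{DR1} for an exposition and \cite{BCGP2,DR2} for variants. Related
constructions \cite{GHP,CGHP} start from different data, namely
integrals or chromatic morphisms.

\subsection{Purpose of this paper}
We prove the invariance theorems of \cite{CGP} in their original
generality, without repairing any move. The proof looks at the cores of
the surgery tori in $M$, and rests on three observations.
\begin{description}
\item[One link] A Fenn--Rourke move creates or deletes one core and
leaves the others in place. So all the cores in a sequence of moves form
a link $\Lambda\subset M$.
\item[One disc] Stabilizing along a disc which meets each component of
$\Lambda$ once adds the same element of $G$ to every degree. One generic
choice therefore makes the entire sequence computable.
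\item[One common core] Given two non-empty computable presentations,
there is a third which shares a core with each. A shared surgery
component can be counted as part of $T$. This settles the case where $T$
has no edge on which to stabilize.
\end{description}

\subsection{Summary of results}
The general statements are Theorems \ref{T:comp}, \ref{T:adm} and
\ref{T:N0}. For quantum $\slt$ they give the following result, which is
\cite[Theorem 1.1]{CGP}. A class with coefficients in $\C/2\Z$ is
\emph{integral} if all its values lie in $\Z/2\Z$.

\begin{teo}\label{T:sl2}
Let $r\geq2$ be an integer not divisible by $4$. Consider pairs
$(M,\omega)$, where $M$ is a closed connected oriented 3--manifold and
$\omega\in H^1(M;\C/2\Z)$.
\begin{enumerate}
\item If $\omega$ is not integral, then $(M,\omega)$ has a computable
presentation. Formula \eqref{E:N}, for unrolled quantum $\slt$ at
$q=e^{i\pi/r}$, defines an invariant $\Nn_r(M,\omega)$.
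\item There is an invariant $\Nn_r^0$ of all pairs such that, for
non-integral $\omega$ and any $(M',\omega')$, we have
$\Nn^0_r(M,\omega)=0$ and
\[
\Nn_r\big((M,\omega)\#(M',\omega')\big)
=\Nn_r(M,\omega)\,\Nn_r^0(M',\omega').
\]
\end{enumerate}
\end{teo}

\subsection{Sources of the argument}
No result of \cite{CGP} is assumed, but several ideas come from there.
These are the $H$-stabilization, its use to shift the degrees of a fixed
presentation, and the device of counting a surgery component as part of
the graph. Lemmas \ref{L:colors}--\ref{L:blow} are the algebraic lemmas
of \cite[Section 5.2]{CGP}, reproved in a shorter form by the same
fusion argument. The comparison of two stabilizations, the treatment of
$\Nn^0$ and the specialization to $\slt$ also follow \cite{CGP}.
Cancelling pairs of parallel surgery curves appear in \cite{CGP} and
\cite[Section 4]{BCGP1}. To our knowledge, what is new is the proof of
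Theorem \ref{T:comp} from the three observations above.

\subsection{Organization of the paper}
Section \ref{S:general} contains the definitions and the general
statements, which are proved in Section \ref{S:proofs}. Section
\ref{S:sl2} deduces Theorem \ref{T:sl2}.

\section{The general construction of the invariant}\label{S:general}

All 3--manifolds denoted $M$ are closed, connected and oriented, and
diffeomorphisms preserve orientation. Circle components of a graph count
as edges.

\subsection{Ribbon graphs}
Let $\cat$ be a strict ribbon Ab-category with braiding $c$, twist
$\theta$ and ground field $\FK=\End(\unit)$. Let $F$ be its
Reshetikhin--Turaev functor \cite[Chapter I]{Tu}. An object $V$ is
\emph{simple} if $\End(V)$ is one-dimensional. We then write
$f=\brk f\Id_V$ for $f\in\End(V)$.

Let $\A$ be a set of simple objects and $\qd:\A\to\FK^*$ a function. An
\emph{$\A$-graph} is a closed $\cat$-colored ribbon graph
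$\Gamma\subset S^3$ having an edge $e$ colored by some $V\in\A$. Cutting
$e$ gives a $(1,1)$-tangle $\Gamma_e$. The pair $(\A,\qd)$ is
\emph{ambidextrous} if
\[
F'(\Gamma)=\qd(V)\brk{F(\Gamma_e)}
\]
is an isotopy invariant of $\A$-graphs, independent of $e$. Three rules
follow from this definition.
\begin{enumerate}[(F1)]
\item Suppose some edge colored in $\A$ is not contained in a given
ball. Then $F'$ depends on the part of the graph in that ball only
through its image under $F$, and does so linearly. To see this, cut
outside the ball.
\item A circle colored by $V\otimes Y$ may be replaced by parallel
circles colored by $V$ and $Y$, and a circle colored by $V^*$ by the
reversed circle colored by $V$, provided both graphs are $\A$-graphs. To
see this, insert two mutually inverse coupons, move one around the
circle, and cancel them. In the same way, $Y$ splits off a circle
carrying coupons of the form $f\otimes\Id_Y$.
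\item For a connected sum along edges colored by $V\in\A$, we have
$F'(\Gamma_1\#\Gamma_2)=F'(\Gamma_1)F'(\Gamma_2)/\qd(V)$.
\end{enumerate}

\subsection{Relative $G$-modular categories}
Let $G$ and $\TT$ be abelian groups, written additively, and let
$X\subset G$. Elements of $G\setminus X$ are called \emph{generic}.

\begin{defi}[{\cite[Definition 4.2]{CGP}}]\label{D:cat}
The category $\cat$ is \emph{relative $G$-modular} if it has the
following structure.
\begin{enumerate}[(C1)]
\item There are full subcategories $\cat_g$, $g\in G$, with
$\cat_g\otimes\cat_{g'}\subset\cat_{g+g'}$ and
$\cat_g^*\subset\cat_{-g}$, and with no non-zero morphisms between
different degrees.
\item There are objects $\ve^t\in\cat_0$, $t\in\TT$, with
$\ve^0=\unit$, $\ve^t\otimes\ve^{t'}=\ve^{t+t'}$,
$\theta_{\ve^t}=\Id$ and $\qdim\ve^t=1$. The action
$V\mapsto V\otimes\ve^t$ on isomorphism classes of simple objects is
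free.
\item There is a bilinear map $G\times\TT\to\FK^*$,
$(g,t)\mapsto g^{\bullet t}$, such that
$c_{V,\ve^t}c_{\ve^t,V}=g^{\bullet t}\Id$ for $V\in\cat_g$.
\item We have $X=-X$, and finitely many translates of $X$ never cover
$G$.
\item There is an ambidextrous pair $(\A,\qd)$ such that $\A$ contains
every simple object of generic degree.
\item For generic $g$, every object of $\cat_g$ is a finite direct sum
of simple objects of $\cat_g$, and there are no non-zero morphisms
between non-isomorphic simple objects of $\cat_g$. The set $I_g$ of
their isomorphism classes is non-empty and has finitely many
$\TT$-orbits.
\end{enumerate}
Choose representatives $O_g\subset I_g$ of the orbits. The formal sum
$\Omega_g=\sum_{V\in O_g}\qd(V)V$ is the \emph{Kirby color} of degree
$g$. For $Y$ of generic degree $g$ and $\eta=\pm1$, take a $Y$-colored
strand with $\eta$ full twists. Encircle it by an $\eta$-framed unknot,
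colored by $\Omega_g$, which links it $-\eta$ times. Let
$\delta_\eta(Y)\in\End(Y)$ be the image of this tangle under $F$. The
last two conditions are:
\begin{enumerate}[(C1)]\setcounter{enumi}{6}
\item For each $\eta$ there is an object $Y$ of generic degree with
$\delta_\eta(Y)=\Delta_\eta\Id_Y\neq0$, where $\Delta_\eta\in\FK$.
\item For $V,W\in\A$, a positive $0$-framed meridian colored by $W$ acts
on a $V$-colored strand by a non-zero scalar $h(V,W)$.
\end{enumerate}
\end{defi}

We have made explicit two conventions used tacitly in \cite{CGP}:
non-zero scalars are invertible, and each generic degree contains a
simple object. From now on we fix such a category and the scalars
$\Delta_\pm$.

\subsection{Main results}
A \emph{compatible triple} $\M=(M,T,\omega)$ consists of a 3--manifold,
a possibly empty $\cat$-colored ribbon graph $T\subset M$, and a class
$\omega\in H^1(M\setminus T;G)$. The degree of the color of each edge is
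required to be the value of $\omega$ on its meridian. Formal sums of
colors are expanded linearly. The triple is \emph{$T$-admissible} if
some edge is colored in $\A$.

Let $L\subset S^3$ be an oriented framed link presenting $M$ by surgery,
with $T\subset S^3\setminus L$. The \emph{degree} of a component of $L$
is the value of $\omega$ on its meridian. The presentation is
\emph{computable} if all these degrees are generic and, in case
$L=\emptyset$, the triple is $T$-admissible. We then give each component
the Kirby color of its degree and set
\begin{equation}\label{E:N}
\Nn(\M)=\frac{F'(L\cup T)}{\Delta_+^{p}\,\Delta_-^{s}},
\end{equation}
where $p$ and $s$ are the numbers of positive and negative eigenvalues
of the linking matrix of $L$.

\begin{teo}[{\cite[Theorem 4.7]{CGP}}]\label{T:comp}
If $\M$ has a computable presentation, then \eqref{E:N} depends only on
the diffeomorphism class of $\M$.
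\end{teo}

Let $e$ be an edge of $T$ colored by $V\in\A$, and let $W\in\A$ have
degree $a$. Let $D\subset M$ be an embedded oriented disc which meets
$T$ only in one positive transverse intersection with $e$. Frame
$\partial D$ by $D$ and color it by $W$. The \emph{$H$-stabilization} of
$\M$ along $D$ is
\begin{equation}\label{E:omegaD}
\M^D=(M,\,T\cup\partial D,\,\omega^D),\qquad
\omega^D(\gamma)=\omega(\gamma)+(\gamma\cdot D)\,a .
\end{equation}
Shrinking $D$ to a small meridian disc of $e$ does not change the
diffeomorphism class of $\M^D$, so this agrees with
\cite[Definition 4.9]{CGP}. We put $h_D=h(V,W)$.

\begin{teo}[{\cite[Theorem 4.10]{CGP}}]\label{T:adm}
Every $T$-admissible triple $\M$ has an $H$-stabilization $\M^D$ with a
computable presentation. The scalar $\Nn(\M)=\Nn(\M^D)/h_D$ depends only
on the diffeomorphism class of $\M$. It agrees with \eqref{E:N} if $\M$
itself has a computable presentation.
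\end{teo}

Write $\M\#\M'$ for the connected sum along balls which miss the graphs.
For homogeneous $V\in\A$, let $\U_V$ be the triple given by the
$0$-framed unknot in $S^3$ colored by $V$.

\begin{teo}[{\cite[Theorem 4.12, Proposition 4.14]{CGP}}]\label{T:N0}
For every compatible triple $\M'$, the invariant
$\Nn^0(\M')=\Nn(\M'\#\U_V)/\qd(V)$ is independent of $V$. We have
\begin{equation}\label{E:sum}
\Nn(\M\#\M')=\Nn(\M)\,\Nn^0(\M')
\end{equation}
whenever both sides are defined. If $\qdim$ vanishes on $\A$, then
$\Nn^0(\M)=0$ whenever $\Nn(\M)$ is defined.
\end{teo}

\section{Proofs of Theorems \ref{T:comp}, \ref{T:adm} and \ref{T:N0}}
\label{S:proofs}

\subsection{Idea of the proofs}
We record a presentation by the cores of its surgery tori. Write $M_C$
for the result of surgery on a framed link $C\subset M$. For a component
$K$ of $C$, let $K^*\subset M_C$ be the core of the new solid torus,
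framed by the meridian of $K$. If $K$ is oriented, orient $K^*$ so that
its meridian is the framing longitude of $K$.

\begin{defi}
A \emph{core link} of $(M,T)$ is a framed link $C\subset M\setminus T$
with $M_C\cong S^3$.
\end{defi}

The dual link $L=C^*\subset S^3$ is then a surgery presentation of
$(M,T)$, and every presentation arises in this way. Under the
identification $M\setminus(C\cup T)=S^3\setminus(L\cup T)$,
\begin{equation}\label{E:dict}
K^*\text{ has degree }\omega(K),\quad\text{and $\omega$ vanishes on the
framing longitude of }K^*.
\end{equation}
We call $C$ computable if $L$ is. We write $\Nn(\M;C)$ for the right
side of \eqref{E:N} and $\Delta(C)$ for its denominator. A
diffeomorphism of triples takes a core link to a core link with the same
colored graph in $S^3$. So Theorem \ref{T:comp} says that $\Nn(\M;C)$
does not depend on $C$.

A \emph{Fenn--Rourke move} deletes from $L$ an unknotted component of
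framing $\eta=\pm1$, and gives $-\eta$ full twists to the strands of
$L\cup T$ (possibly none) which pass through it. The inverse operation
is also called a move. We use the classical calculus for pairs
\cite{Ki,FR,RT}; see \cite[Chapter II, \S3]{Tu}.

\begin{teo}\label{T:FR}
Two surgery presentations of a 3--manifold containing a labelled ribbon
graph are related by isotopies in $S^3$ and Fenn--Rourke moves,
preserving the labels.
\end{teo}

In terms of cores, a move passes between $C$ and a core link $C\cup K$
in which $K^*$ is a $\pm1$-framed unknot. We then call $C\cup K$ a
\emph{blow-up} of $C$. This relation does not involve $T$, so it remains
valid when a circle is added to $T$. By \eqref{E:omegaD} and
\eqref{E:dict}, adding the boundary of a disc which meets every core
once shifts all the degrees by the same amount. The proof consists in
choosing this amount generically.

\subsection{Useful lemmas}
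The first two lemmas provide the link and the disc.

\begin{lemma}[One link]\label{L:link}
Let $C$ and $C'$ be core links of $(M,T)$. There is a framed link
$\Lambda\subset M\setminus T$ with sublinks $C=C_0,C_1,\dots,C_n$, all of
them core links, such that:
\begin{enumerate}
\item of any two consecutive $C_i$, one is a blow-up of the other;
\item $C_n=\phi(C')$ for a diffeomorphism $\phi$ of $M$ which preserves
the colored graph $T$ and acts trivially on $H_1(M\setminus T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose an oriented framed link $B\subset M\setminus(T\cup C\cup C')$
whose components generate $H_1(M\setminus T)$, and label its components
distinctly. Apply Theorem \ref{T:FR} to the two presentations of
$(M,T\cup B)$. Each isotopy or move identifies the surgered manifolds
before and after it. This identification respects $T\cup B$ and every
framed core which is not being created or deleted.

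Composing the identifications, we see all the cores as knots in $M$,
each of which stays fixed from its creation to its deletion. When a core
is created, push it off the previously deleted ones by a small isotopy
of $M$, supported away from $T\cup B$ and the other current cores.
Include this isotopy in the identification. The cores now form a link
$\Lambda$. The last identification gives $\phi$, which acts trivially on
homology because it preserves each oriented component of $B$.
\end{proof}

\begin{lemma}[One disc]\label{L:disc}
Let $\M$ be $T$-admissible and let $\Lambda\subset M\setminus T$ be an
oriented link. There is an $H$-stabilization $\M^D$ such that, for every
component $K$ of $\Lambda$, the disc $D$ meets $K$ exactly once and
$\omega^D(K)$ is generic.
\end{lemma}

\begin{proof}
Take small positively oriented meridian discs of an edge colored in $\A$
and of each component of $\Lambda$. Join them into one oriented disc $D$
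by thin bands which miss $T\cup\Lambda$. By (C4) we can choose
\[
a\notin X\cup\bigcup_{K\subset\Lambda}\big(X-\omega(K)\big).
\]
Color $\partial D$ by a simple object of degree $a$. Then
$\omega^D(K)=\omega(K)+a\notin X$.
\end{proof}

The other three lemmas are the graded versions of the usual
Reshetikhin--Turaev identities. If the degrees of the edges of
$\Gamma\subset S^3$ form a $G$-valued cycle, we write
$\lk(\gamma,\Gamma)\in G$ for its linking number with a knot $\gamma$.
For $\Gamma=L\cup T$ this number is $\omega(\gamma)$.

\begin{lemma}\label{L:colors}\leavevmode
\begin{enumerate}
\item Let $\Gamma$ be such an $\A$-graph. Adding a framed knot $\gamma$
colored by $\ve^t$, with $\lk(\gamma,\Gamma)=0$, does not change
$F'(\Gamma)$.
\item If $V$ is simple of generic degree, then
$\qd(V\otimes\ve^t)=\qd(V)=\qd(V^*)$.
\item $\Nn(\M;C)$ depends neither on the sets $O_g$ nor on the
orientation of $C$.
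\end{enumerate}
\end{lemma}

\begin{proof}
By (C3), pulling $\gamma$ away from $\Gamma$ produces the factor
$\lk(\gamma,\Gamma)^{\bullet t}=1$. By (C2) and (C3), changing
self-crossings or the framing of $\gamma$ has no effect, and a split
unknot colored by $\ve^t$ has value $1$. This proves (1).

Since $\qd(V)$ is the value of $F'$ on a $V$-colored unknot, (2) follows
from (F2) and (1). By (F2), (1) and \eqref{E:dict}, a color $V$ of $K^*$
can be replaced by $V\otimes\ve^t$. Together with (2), this gives
independence of $O_g$. Finally, the duals of the objects of $O_g$
represent the orbits in $I_{-g}$, so (F2) and (2) allow us to reverse
$K^*$.
\end{proof}

\begin{lemma}[Crossing a core]\label{L:cross}
Move an edge of $T$ by an isotopy during which it crosses $C$ once, and
carry $\omega$ along. If $C$ is computable before and after, then
$\Nn(\M;C)$ does not change.
\end{lemma}

\begin{proof}
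The link $C^*$ is unchanged, so we only compare the numerators. Let $U$
be the color of the edge and $K$ the component which it crosses. At the
moment of crossing, the edge is a diameter of a meridian disc of $K$.
Before and after, it can be pushed onto one or the other half of the
boundary of this disc, which is the framing longitude of $K^*$.

Thus two points $P,Q$ divide $K^*$ into arcs $\ell$ and $\ell'$. The
edge arrives near $P$ and leaves near $Q$. In between, it follows $\ell$
in the initial graph $\Gamma$, and $\ell'$ in the final graph $\Gamma'$.
Orient $K^*$ so that $\ell$ runs from $P$ to $Q$, and draw the edge to
the left of $K^*$ in the framing annulus. A meridian of $\ell$ in
$\Gamma'$ corresponds to a loop around both $\ell$ and the edge in
$\Gamma$. Hence the degrees $g$ and $g'$ of $K^*$ in the two graphs
satisfy $g'=g+\deg U$.

Let $V\in I_g$ and $W\in I_{g'}$. Given $x:U\otimes V\to W$ and
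$y:W\to U\otimes V$, bend the $U$-strands to obtain
$\hat x:V\to U^*\otimes W$ and $\hat y:U^*\otimes W\to V$. Cutting the
theta graph with coupons $x,y$ at $W$ or at $V$ gives
\[
\qd(W)\brk{xy}=\qd(V)\brk{\hat y\hat x}.
\]
This pairing of $x$ with $y$ is perfect by semi-simplicity. Choose dual
bases $(x_i)$ and $(y_i)$ for each pair $V,W$. Since $g'$ and $g$ are
both generic, the two expressions for the pairing give the finite
decompositions
\begin{equation}\label{E:fusion}
\Id_{U\otimes V}=\sum_{W\in I_{g'}}\qd(W)\sum_i y_ix_i,\qquad
\Id_{U^*\otimes W}=\sum_{V\in I_g}\qd(V)\sum_i\hat x_i\hat y_i .
\end{equation}

Let $\Theta(x,y)$ be the graph in which $\ell$ is colored by $W$, the
arc $\ell'$ is colored by $V$, and the two $U$-strands end on coupons
$x$ at $P$ and $y$ at $Q$. Put $b(V,W)=\sum_iF'(\Theta(x_i,y_i))$. This
does not depend on the bases. Let $\Gamma_V$ and $\Gamma'_W$ be the two
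graphs with $K^*$ colored by $V$ and by $W$. Shrinking $\ell$,
respectively $\ell'$, into a ball and applying \eqref{E:fusion} and
(F1), we get
\begin{equation}\label{E:two}
F'(\Gamma_V)=\sum_{W\in I_{g'}}\qd(W)\,b(V,W),\qquad
F'(\Gamma'_W)=\sum_{V\in I_g}\qd(V)\,b(V,W).
\end{equation}

Now tensor both $V$ and $W$ by $\ve^t$. By Lemma \ref{L:colors}(2), the
maps $x_i\otimes\Id$ and $y_i\otimes\Id$ are again dual bases. The
effect on $\Theta(x_i,y_i)$ is to add a longitude colored by $\ve^t$ on
the right of $K^*$. This longitude links $\Theta(x_i,y_i)$ as it links
$\Gamma$, so it can be erased by \eqref{E:dict} and Lemma
\ref{L:colors}(1). Hence $\qd(V)\qd(W)b(V,W)$ is invariant under the
diagonal action of $\TT$ on $I_g\times I_{g'}$. The action on each
factor is free, so $O_g\times I_{g'}$ and $I_g\times O_{g'}$ both meet
every orbit exactly once. By \eqref{E:two}, the sums over these two sets
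are the two numerators.
\end{proof}

\begin{lemma}[Blow-up]\label{L:blow}
If $C\cup K$ is a blow-up of $C$ and both are computable, then
$\Nn(\M;C\cup K)=\Nn(\M;C)$.
\end{lemma}

\begin{proof}
We first show that $\delta_\eta(Y)=\Delta_\eta\Id_Y$ for every $Y$ of
generic degree. Let $V,W$ be simple, with $\deg V$, $\deg W$ and their
sum generic. Let $T_0\subset S^3$ be the positive Hopf link colored by
$V,W$, drawn as a closed 2-braid. A $(-\eta)$-framed unknot around the
first strand, both strands, or the second strand is a computable core
link of $(S^3,T_0)$. Consecutive ones differ by one crossing with $T_0$,
so Lemma \ref{L:cross} gives
\[
\brk{\delta_\eta(V)}F'(T_0)=\brk{\delta_\eta(W)}F'(T_0).
\]
Here $F'(T_0)\neq0$ by (C8). By (C4), any two simple objects of generic
degree can be compared in this way with a common $W$. So $\delta_\eta$
is the same scalar on all of them. By naturality it is this scalar on
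their direct sums too, and by (C7) the scalar is $\Delta_\eta$.

Now let $\eta$ be the framing of $K^*$, and expand the Kirby colors of
the other components. Regard the strands through $K^*$ as one strand
which links $K^*$ exactly $-\eta$ times, colored by a tensor product
$Y$. By \eqref{E:dict} we have $\eta\,\omega(K)-\eta\deg Y=0$, so $Y$
has the generic degree $\omega(K)$. The blow-up replaces $\Id_Y$ by
$\delta_\eta(Y)$, and so multiplies the numerator of \eqref{E:N} by
$\Delta_\eta$. Up to congruence it adds a block $(\eta)$ to the linking
matrix, and so multiplies the denominator by $\Delta_\eta$ as well.
\end{proof}

\subsection{Proofs}
If $C$ is computable for $\M$ and the disc $D$ misses $C$, then $C$ is
computable for $\M^D$, and by the definition of $h_D$,
\begin{equation}\label{E:small}
\Nn(\M^D;C)=h_D\,\Nn(\M;C).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:comp}]
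Let $C$ and $C'$ be computable core links of $\M$.

\smallskip\noindent\emph{Case 1: $\M$ is $T$-admissible.}
Take $\Lambda$ and $C_0,\dots,C_n$ from Lemma \ref{L:link}. Since $\phi$
preserves $\M$, we may assume that $C'=C_n$. Orient $\Lambda$ and take
$D$ from Lemma \ref{L:disc}. Every $C_i$ is computable for $\M^D$, so
Lemma \ref{L:blow} gives
\[
\Nn(\M^D;C)=\Nn(\M^D;C').
\]
Shrink $D$ within itself to a small disc around $D\cap T$. Its boundary
crosses each component $K$ of $C$ exactly once, and we may assume that
it crosses them one at a time. At that crossing the degree of $K^*$
changes from $\omega^D(K)$ to $\omega(K)$. Both are generic, so $C$ is
computable throughout. Lemma \ref{L:cross} and \eqref{E:small} now give
$\Nn(\M^D;C)=h_D\Nn(\M;C)$. The same holds for $C'$. As $h_D\neq0$, we
obtain $\Nn(\M;C)=\Nn(\M;C')$.

\smallskip\noindent\emph{Case 2: $C$ and $C'$ are non-empty.}
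This covers all the remaining triples. For a component $K$ of $C$, let
$\M_K=(M_K,T\cup K^*,\omega)$, with $K^*$ colored by
$\Omega_{\omega(K)}$. This is a linear combination of $T$-admissible
triples. The link $C\setminus K$ is a computable core link for it, and
gives the same colored graph in $S^3$ as $C$ does for $\M$. By Case 1,
\begin{equation}\label{E:surgery}
\Nn(\M;C)=\kappa\,\Nn(\M_K),\qquad
\kappa=\Delta(C\setminus K)/\Delta(C).
\end{equation}
The factor $\kappa$ depends only on $(M,K)$. Indeed, by Theorem
\ref{T:FR} any two presentations of $(M_K,K^*)$ are related by moves,
and a move changes $(p,s)$ by the same amount whether or not $K^*$ is
included in the linking matrix. Therefore two computable core links with
a common framed component have the same value.

Make $C'$ disjoint from $C$ by an isotopy, and choose a component $K'$
of $C'$. In a thin tubular neighborhood of $K'$, slide a $0$-framed
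meridian of $K'$ over $K'$, and call the result $K''$. A knot and its
$0$-framed meridian cancel under surgery, and a slide does not change
the surgered manifold \cite[Chapter 5]{GS}. So
\begin{equation}\label{E:third}
C\cup K'\cup K''
\end{equation}
is a core link. It is computable because $\omega(K'')=\pm\omega(K')$.
It shares a component with $C$ and a component with $C'$, and hence
$\Nn(\M;C)=\Nn(\M;C')$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:adm}]
For existence, apply Lemma \ref{L:disc} to any core link.

Suppose that $\M$ has a computable core link. Any stabilizing disc can
be shrunk off this link. By \eqref{E:small} and Theorem \ref{T:comp},
every $\M^D$ then has a computable core link and
\begin{equation}\label{E:stab}
\Nn(\M^D)=h_D\,\Nn(\M).
\end{equation}
This proves the last assertion of the theorem.

In general, let $\M^D$ and $\M^E$ both have computable core links. We
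may take $D$ and $E$ disjoint. The double stabilization $\M^{D,E}$ is a
stabilization of each, so \eqref{E:stab} gives
\[
h_E\,\Nn(\M^D)=\Nn(\M^{D,E})=h_D\,\Nn(\M^E).\qedhere
\]
\end{proof}

Formula \eqref{E:stab} now holds for every $T$-admissible $\M$ and every
$D$. Indeed, if $\M^E$ has a computable core link, both sides are equal
to $\Nn(\M^{D,E})/h_E$.

\begin{proof}[Proof of Theorem \ref{T:N0}]
Suppose first that $\M$ has an edge colored by $V\in\A$. Then $\M\#\M'$
is the connected sum of $\M$ and $\M'\#\U_V$ along $V$-colored edges.
Stabilize these two triples so that they have computable presentations,
and form the connected sum of the presentations along those edges. The
linking matrix is a block sum, so (F3) and \eqref{E:stab} give
\[
\Nn(\M\#\M')=\Nn(\M)\,\Nn(\M'\#\U_V)/\qd(V).
\]
Take for $\M$ the Hopf link in $S^3$ colored by $V$ and $W$, whose value
is non-zero by (C8). Using each of its edges in turn shows that $\Nn^0$
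does not depend on $V$. We have also proved \eqref{E:sum} for
$T$-admissible $\M$.

Otherwise, let $K$ be a component of a computable core link of $\M$. We
may assume that $\M\#\M'$ has a computable core link. If it has none,
then $\M'$ is $T$-admissible, and we stabilize $\M'$ so that it has one;
this multiplies both sides of \eqref{E:sum} by $h_D$. By the
construction \eqref{E:third}, some computable core link of $\M\#\M'$
contains $K$. The factor $\kappa$ is the same for $(M\#M',K)$ as for
$(M,K)$, as one sees from a split presentation. Hence \eqref{E:surgery}
gives
\[
\Nn(\M\#\M')=\kappa\,\Nn(\M_K\#\M')
=\kappa\,\Nn(\M_K)\,\Nn^0(\M')=\Nn(\M)\,\Nn^0(\M').
\]
Finally, $\Nn^0(\U_V)=\qdim V$ by (F1). Taking $\M'=\U_V$ in
\eqref{E:sum} gives $\qd(V)\Nn^0(\M)=\qdim(V)\Nn(\M)$, which proves the
last assertion.
\end{proof}

\section{Proof of Theorem \ref{T:sl2}}\label{S:sl2}

\subsection{The unrolled quantum group of $\slt$}
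Put $q^x=e^{i\pi x/r}$ and $\{x\}=q^x-q^{-x}$. Let $\cat$ be the ribbon
category of finite-dimensional weight modules over
$\overline U{}_q^H\slt$. It is graded by $G=\C/2\Z$ according to the
weights, and we take $X=\Z/2\Z$. Let $\A$ consist of the simple modules
$V_\alpha$ of highest weight $\alpha+r-1$, for
$\alpha\in(\C\setminus\Z)\cup r\Z$, and of the modules isomorphic to
them. We use the following facts about modules and links.
\begin{itemize}
\item For generic $g$, the category $\cat_g$ is semi-simple, and its
simple objects are the $V_\alpha$ with $\alpha+r-1\equiv g$. All
$V_\alpha$ have quantum dimension zero, and
$V_\alpha^*\cong V_{-\alpha}$. See \cite[Section 5]{CGP2}.
\item The function $\qd(V_\alpha)=(-1)^{r-1}r\{\alpha\}/\{r\alpha\}$,
extended to $r\Z$ by continuity, makes $(\A,\qd)$ ambidextrous.
Moreover
\[
\brk{\theta_{V_\alpha}}=q^{(\alpha^2-(r-1)^2)/2},\qquad
\qd(V_\alpha)\,h(V_\alpha,V_\beta)=(-1)^{r-1}rq^{\alpha\beta}.
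\]
See \cite{GPT,CGP2}.
\end{itemize}

\subsection{The relative $G$-modular structure}
For $t\in\TT=\Z$, let $\ve^t$ be the one-dimensional module of weight
$2rt$. Its twist and quantum dimension are $1$, and its double braiding
with an object of $\cat_g$ is $e^{2\pi itg}$. Tensoring with it shifts
all weights by $2rt$. So the action is free, and we can take
$O_g=\{V_{\alpha+2j}:0\leq j<r\}$ for any $V_\alpha\in\cat_g$. With the
facts above, this gives every condition of Definition \ref{D:cat} except
(C7).

Let $\zeta=q^2$, a primitive $r$th root of unity. For $\alpha\notin\Z$,
the formulas above give
\[
\brk{\delta_\eta(V_\alpha)}=(-1)^{r-1}rq^{-\eta(r-1)^2}S_\eta,\qquad
S_\eta=\sum_{j\in\Z/r\Z}\frac{\{\alpha+2j\}}{\{\alpha\}}\zeta^{\eta j^2}
=\sum_{j\in\Z/r\Z}\zeta^{\eta j^2+j}.
\]
For the last equality, replace $j$ by $-j$ in the second term of
$\{\alpha+2j\}$. Next,
\[
|S_\eta|^2=\sum_{k\in\Z/r\Z}\zeta^{\eta k^2+k}
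\sum_{j\in\Z/r\Z}\zeta^{2\eta jk}
=r\sum_{k\in\Z/r\Z,\ 2k=0}\zeta^{\eta k^2+k}.
\]
This equals $r$ if $r$ is odd and $2r$ if $r\equiv2\pmod4$. Thus (C7)
holds.

\subsection{The invariants $\Nn_r$ and $\Nn_r^0$}
\begin{proof}[Proof of Theorem \ref{T:sl2}]
Let $\omega$ be non-integral and let $C$ be any core link of $M$. The
components of $C$ generate $H_1(M)$, so one of them, say $K$, has
$\omega(K)\notin X$. Slide over $K$ each component $K'$ with
$\omega(K')\in X$. The result is still a core link. It is computable,
because $X$ is a subgroup and so $\omega(K')\pm\omega(K)\notin X$. Part
(1) now follows from Theorem \ref{T:comp}. The class on
$(M,\omega)\#(M',\omega')$ is again non-integral, so part (2) follows
from part (1) and Theorem \ref{T:N0}.
\end{proof}

\end{document}
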